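# Answering Lithium Queries in Time Nearly Linear in the Number of Policies

Claude

*Autonomous unpublished manuscript*

Lithium is a fragment of first-order logic that Halpern and Weissman designed for questions such as "May Alice read this file?". Their time bound is quadratic in the size of the policy set and proportional to $m^{2k}$, where $m$ is the number of terms in the database and $k$ bounds the number of unconstrained variables in a clause. It also requires the equations in the database to be "equality-safe". We remove that requirement, reduce the exponent $2k$ to $k$, and make the dependence on the number of policies nearly linear. In particular, a query $q$ can be answered in time $|q|^{k+1}$, up to polylogarithmic factors. A smaller exponent would give an exponential speedup for Boolean formula satisfiability. The algorithm extends, at the same cost, to a class of recursive policies that Lithium excludes.

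## 1. INTRODUCTION

A permission can follow from two policies without following from either one. Suppose that residents may borrow books, and that nonresidents may do so if they have paid a fee. If Alice has paid, then she may borrow books, although we may not know which policy applies to her. A system that gives negation its classical meaning has to find such inferences, and it has to find them in large policy sets.

Halpern and Weissman [2006] introduced the language *Lithium* for this purpose. Its central restriction is that each clause has at most one *bipolar* literal, that is, one literal that can be resolved against the other clauses. Their main result (Theorem 4.7 of their paper) shows that Lithium queries are tractable. The algorithm forms every resolvent of two clauses and evaluates it against a database of ground facts. This leaves three questions.

(1) There can be quadratically many resolvents. Must the running time be quadratic in the number of policies?

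(2) Two clauses with $k$ variables can have a resolvent with $2k$ variables. Must the exponent double?

(3) A fact as simple as $\mathbf{dept}(\mathbf{Alice})=\mathbf{dept}(\mathbf{Bob})$ takes a query outside Lithium. Must equations in the database be restricted?

We show that the answer to each question is no. Up to polylogarithmic factors, reasoning from all the policies together costs no more than instantiating each one separately with the terms at hand. The main tool is an algorithm that represents all unifiable pairs from two lists of terms without examining the pairs. We also show that the resulting exponents are optimal, unless exhaustive search for Boolean satisfiability can be beaten by an exponential factor.

We proceed as follows. Section 2 defines the queries that we consider. Section 3 gives lower bounds and explains why the remaining restrictions are needed. Section 4 presents the algorithms. We review related work in Section 5 and conclude in Section 6. The proofs are in the appendix.

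## 2. POLICIES AND QUERIES

We work in many-sorted first-order logic with equality, and assume without loss of generality that every sort has a constant. A *query* is a formula

$$q \;=\; E_0\wedge F\Rightarrow \mathbf{Permitted}(t,t').$$

Here $t$ and $t'$ are closed terms, $E_0$ is a conjunction of ground literals that do not mention **Permitted**, and $F$ is a conjunction of universally closed clauses. The formula $F$ contains the policies and the general facts about the environment; it is $E_1\wedge P$ in [Halpern and Weissman 2006]. A clause is a set of literals, each of which is an equation, a disequation, or a *predicate literal*.

We ask whether $q$ is valid. Prohibitions are handled by changing the sign of **Permitted** throughout. Consistency takes two queries, since $E_0\wedge F$ is inconsistent iff it both permits and forbids a given action.

Let $E_=$ be the set of equations in $E_0$. A predicate literal $\ell$ of $F$ is *bipolar* if $F$ has a literal $\ell'$ with the same predicate and the opposite sign such that, for some substitutions $\sigma$ and $\sigma'$, $E_=$ implies that $\ell\sigma$ and $\ell'\sigma'$ have equal arguments. The language *Lithium*$^=$ consists of the queries in which

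(L1) no clause of $F$ has an equation as a disjunct, and

(L2) every clause of $F$ has at most one bipolar literal.

Condition (L1) allows equations in the antecedent of a policy, since these become disequations in its clause. Lithium also requires *equality safety*: $E_=$ must not equate two distinct terms of $E_0$ if one is a subterm of the other or both mention function symbols. Lithium$^=$ places no restriction on $E_=$.

A function symbol $f$ is *injective* if, for closed terms, $E_=$ implies $f(s_1,\dots,s_r)=f(s'_1,\dots,s'_r)$ only when it implies each $s_i=s_i'$. An occurrence of a variable is *rigid* if all function symbols above it are injective. A variable is *constrained* in a clause if it has a rigid occurrence in a non-bipolar **Permitted** literal of that clause. In a Lithium query every function symbol is injective (see Appendix B.2), so there this definition agrees with the original one.

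Join two unconstrained variables of a clause if they occur in a common literal. The *width* of $q$ is the largest number of variables in a connected component, taken over all clauses.

EXAMPLE 2.1. *Let $E_0$ be $\mathbf{Chair}(\mathbf{Bob})\wedge \mathbf{dept}(\mathbf{Alice})=\mathbf{dept}(\mathbf{Bob})$, and let $F$ be*

$$\forall x\forall y(\mathbf{Chair}(y)\wedge \mathbf{dept}(x)=\mathbf{dept}(y)\Rightarrow \mathbf{Permitted}(x,\mathbf{email}(y))).$$

*The query "may Alice email Bob" is in Lithium$^=$ but not in Lithium. The symbol* **dept** *is not injective, but $x$ and $y$ both occur rigidly in the conclusion, so the width is 0.* ∎

We write $|\varphi|$ for the length of $\varphi$. Let $m\ge1$ bound the number of distinct terms in $E_0$, counting subterms. Let $L$ be the length of the longest clause of $F$, let $g=|\mathbf{Permitted}(t,t')|$, and put

$$M=m+L+g.$$

All algorithms are deterministic and run on a RAM with words of logarithmic length. The parameter $k$ is fixed, and $\tilde O$ hides a factor $c_k\log^{c_k}|q|$.

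In this notation, Halpern and Weissman's bound for queries with $E_=$ empty is

$$O\big((|E_0|+T|F|^2)\log|E_0|\big).$$

Here $T=mLL'g$ if the width is at most 1, and $T=m^{2k}LL'g$ if each clause has at most $k$ unconstrained variables; $L'$ is the length of the longest term in $F$. They reduce the other Lithium queries to this case, at some increase in size. A bound in terms of width covers both of their cases.

## 3. INTRACTABILITY RESULTS

Say that a class of Boolean formulas has an *exponential speedup* if, for some $\delta>0$, the satisfiability of each $n$-variable formula $\varphi$ in the class can be decided in time $2^{(1-\delta)n}|\varphi|^{O(1)}$.

THEOREM 3.1. *Fix $k\geq1$ and $\epsilon>0$, and consider the Lithium$^=$ queries that have width at most $k$ and no bipolar literals.*

(a) *If their validity can be determined in time $O(|q|^{k+1-\epsilon})$, then the class of all Boolean formulas has an exponential speedup.*

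(b) *Suppose that, for some constant $C$, the validity of those without equality or function symbols can be determined in time $O(|E_0|^C+M^{k-\epsilon}|F|L^C)$. Then the class of all CNF formulas has an exponential speedup.*

The queries in part (b) belong to Lithium itself. Results of this kind have usually been based on the Strong Exponential Time Hypothesis, which concerns CNF formulas of bounded clause length. Its refutation was announced in October 2026 (see [Chukhin 2026]), and we do not use it. To our knowledge, no exponential speedup is known for CNF formulas of unbounded clause length, let alone for arbitrary formulas.

Standard encodings show that the restrictions of Section 2 cannot simply be dropped.

PROPOSITION 3.2.

(a) *Without (L1), validity is undecidable for queries of width 1 with no bipolar literals.*

(b) *If (L2) is weakened to allow two bipolar literals per clause, then validity is undecidable at width 2.*

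(c) *If occurrences that are not rigid counted as constraining, then validity for Lithium$^=$ would be NP-hard at width 0.*

## 4. FASTER ALGORITHMS

### 4.1 The Main Theorem

THEOREM 4.1. *Fix $k\ge0$. The validity of a Lithium$^=$ query $q$ of width at most $k$ can be determined*

(a) *in time $\tilde O(|q|+M^k|F|)$, and hence in time $\tilde O(|q|^{k+1})$;*

(b) *in time $\tilde O(|E_0|+m^kg|F|^2)$.*

Part (a) is nearly linear in the number of policies. If no single clause, and not the request, is longer than the number of terms in the database, then the bound is $\tilde O(|q|+m^k|F|)$. Theorem 3.1 gives matching conditional lower bounds for the exponent of $|q|$ and the exponent of $M$. Part (b) covers very long clauses and requests: up to polylogarithmic factors, it is never worse than the earlier bound.

Neither algorithm needs to be told which literals are bipolar. Both assume that the query is in the stated class, and neither checks this.

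### 4.2 Avoiding Pairwise Resolution

The idea is to consult the database before resolving. We instantiate each clause separately and retain the bipolar literal of an instance when the known facts falsify its other literals. It remains to find two retained literals that contradict each other. If they were all ground, sorting would do this. In general, they are not.

EXAMPLE 4.2. *Suppose that managers may sign any document on their own behalf, and that nobody may sign a sealed document:*

$$\forall x\forall y(\mathbf{Manager}(x)\Rightarrow\mathbf{Permitted}(x,\mathbf{sign}(y,x))),$$
$$\forall x\forall y\forall z(\mathbf{Sealed}(y)\Rightarrow\neg\mathbf{Permitted}(x,\mathbf{sign}(y,z))).$$

*If Alice is a manager and $\mathbf{d}$ is sealed, then we retain $\mathbf{Permitted}(\mathbf{Alice},\mathbf{sign}(y,\mathbf{Alice}))$ and $\neg\mathbf{Permitted}(x,\mathbf{sign}(\mathbf{d},z))$. Neither atom is an instance of the other, but they unify.* ∎

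In general, the unifier may need terms that appear nowhere in the query. The next theorem handles this situation. For a term $s$, let $\mathrm{var}(s)$ be its number of variables, and let $\|s\|$ be the number of nodes and edges in the DAG that has one node for each distinct subterm.

THEOREM 4.3. *Fix $k$. Let $A$ and $B$ be lists of terms, given as DAGs, with no variable occurring in both lists. Suppose that every term has at most $k$ variables, DAG size at most $L$, and length at most $N$ when written out. Let*

$$W=\sum_{s\text{ in }A\text{ or }B}\|s\|\,L^{\mathrm{var}(s)}.$$

*In time $O(W\log^{c_k}(2WN))$ we can assign a set of integer keys to each term, so that a term of $A$ and a term of $B$ are unifiable iff they have a key in common.*

Each variable that a clause instance leaves open thus costs a factor $O(L)$. Each variable that it instantiates costs a factor of at most $m+g$. This is the source of the factor $M^k$.

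### 4.3 Allowing Several Bipolar Literals

Halpern and Weissman point out that recursive policies and defined predicates can violate (L2). The keys of Theorem 4.3 let us handle many such cases directly. A *marking* of $q$ is a set of predicate literals of $F$ that includes all the bipolar ones.

THEOREM 4.4. *Fix $k$. Suppose that $q$ satisfies (L1) and is given together with a marking such that*

(1) *each clause has at most $k$ variables with no rigid occurrence in an unmarked* **Permitted** *literal of that clause;*

(2) *in each clause with two or more marked literals, every variable that occurs in more than one literal occurs in an unmarked predicate literal; and*

(3) *either every clause has at most two marked literals, or every clause has at most one positive marked literal.*

*Then the validity of $q$ can be determined in time $\tilde O(|q|+M^k|F|)$.*

For example, the recursive policy

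$$\forall x\forall y(\mathbf{Permitted}(x,\mathbf{enter})\wedge\mathbf{Vouches}(x,y)\Rightarrow\mathbf{Permitted}(y,\mathbf{enter}))$$

meets these conditions with $k=2$, provided that **Vouches** is unmarked. A policy may also use any number of defined predicates in its antecedent, as long as the conditions hold. The definitions need not be expanded.

## 5. RELATED WORK

The closest work is that of Halpern and Weissman [2006], from which we take the language and the notions of bipolar literal and constrained variable. Later studies of Lithium, such as [Tschantz and Krishnamurthi 2006], compare it with other policy languages. We know of no earlier improvement on its running time.

Our treatment of equations rests on congruence closure [Downey et al. 1980]. Unification modulo ground equations is NP-complete [Kozen 1981]; Proposition 3.2(c) is a version of that lower bound. Barbosa, Fontaine, and Reynolds [2017] give a calculus for solving such problems in SMT solvers. Lemma B.4 is an application of the pure literal rule [Davis and Putnam 1960], and the proof of Theorem 4.4 uses clause splitting with propositional names [Riazanov and Voronkov 2001].

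Theorem provers retrieve unifiable terms using indexes such as discrimination trees and substitution trees [McCune 1992; Graf 1994]. We know of no worst-case guarantee for them comparable to Theorem 4.3. The closest idea comes from string matching, where Cole, Gottlieb, and Lewenstein [2004] decompose a trie to handle a bounded number of wildcards with polylogarithmic overhead. A wildcard stands for one letter, whereas our variables stand for whole terms and may be repeated. We use the centroid labels familiar from distance labeling [Peleg 2000], together with Strahler numbers [Flajolet et al. 1979].

Theorem 3.1 follows the split-and-list method of Williams [2005]. Abboud et al. [2016] showed how to base polynomial-time lower bounds on the satisfiability of general formulas. Nakamura and Uezato [2026] prove related lower bounds for evaluating bounded-variable queries on a given finite structure.

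## 6. CONCLUSION

Lithium remains tractable with arbitrary ground equations, and its queries can be answered in time nearly linear in the number of policies. For the enlarged language, the exponent of $|q|$ at width $k$ is exactly $k+1$, provided that formula satisfiability has no exponential speedup.

We have not shown that $M$ can be replaced by $m$ in Theorem 4.1(a) when clauses or requests are much longer than $m$. Our polylogarithmic factors also grow quickly with $k$, and we make no claim about performance in practice.

## Appendix

## A. PROOFS FOR SECTION 3

PROOF OF THEOREM 3.1. Let $\varphi$ have $n$ variables, and assume that $\epsilon<1$. In both parts, divide the variables into $k$ blocks of size $b$ and a last block containing the rest. Introduce a constant, of a new sort, for each $a\in\{0,1\}^b$. The variables $x_1,\dots,x_k$ have this sort. The request is $\mathbf{Permitted}(\mathbf{Alice},\mathbf{play})$.

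For (a), pad $\varphi$ so that $n=(k+1)b$. Introduce a Boolean sort, with constants $0,1$ and function symbols for the connectives. Let $E_0$ consist of the truth tables, the equations $\mathbf{bit}_j(a)=a_j$, and the fact $\mathbf{True}(1)$.

For an assignment $w$ to the last block, let $\varphi_w$ be the term obtained from $\varphi$ by substituting $w$ and replacing the $j$th variable of block $i$ by $\mathbf{bit}_j(x_i)$. For each $w$, include the policy

$$\forall x_1\dots\forall x_k(\mathbf{True}(\varphi_w)\Rightarrow\mathbf{Permitted}(\mathbf{Alice},\mathbf{play})).$$

If $\varphi$ is satisfiable, then $q$ is valid. Otherwise, the intended structure with **Permitted** empty is a countermodel. Since $|q|\le 2^b|\varphi|^{O(1)}$, the assumed algorithm takes time $2^{n-\epsilon b}|\varphi|^{O(1)}$.

For (b), take $C\geq 1$ and $b=\lfloor n/(k(C+1))\rfloor$. Let $E_0$ contain $R_j(a_1,\dots,a_k)$ whenever the assignments $a_1,\dots,a_k$ satisfy the $j$th clause of $\varphi$. The antecedent of the policy for $w$ is the conjunction of the atoms $R_j(x_1,\dots,x_k)$ over the clauses that $w$ does not satisfy. Again, $q$ is valid iff $\varphi$ is satisfiable.

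Up to factors polynomial in $|\varphi|$, we have $|E_0|\le2^{kb}$, $|F|\le2^{n-kb}$, $M\le 2^b$, and $L\le 1$. The total time, including the construction, is therefore at most $(2^{nC/(C+1)}+2^{n-\epsilon b})|\varphi|^{O(1)}$. □

PROOF OF PROPOSITION 3.2. For (a), treat the generators of a finitely presented semigroup as unary function symbols. Put $\forall x(w_i(x)=w_i'(x))$ in $F$ for each defining relation, and let $E_0$ be $w(c)\ne w'(c)$. The query is valid iff $w=w'$ follows from the relations. This is undecidable [Post 1947].

For (b), represent the states of a two-counter machine by binary predicates. Represent its instructions by implications such as $Q_i(\mathbf{s}(x),y)\Rightarrow Q_j(x,y)$ and $Q_i(0,y)\Rightarrow Q_l(0,y)$. Let $E_0$ give the initial configuration, and let the halting state imply the requested permission. Every clause has two literals and at most two variables. The query is valid iff the machine halts, which is undecidable [Minsky 1967].

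For (c), let $E_0$ consist of the truth tables, with Boolean terms of the sort of actions. The policy $\forall \bar x\,\mathbf{Permitted}(\mathbf{Alice},\varphi(\bar x))$ then implies $\mathbf{Permitted}(\mathbf{Alice},1)$ iff $\varphi$ is satisfiable. □

## B. PROOFS FOR SECTION 4

Throughout, implicit constants may depend on $k$, and constant symbols count as function symbols of arity 0.

### B.1 Finding Unifiable Pairs

This subsection proves Theorem 4.3. We write $s|_p$ for the subterm of $s$ at position $p$. A *side edge* of a term is an edge that leads to an argument other than the last. Put $\lambda=\lceil4^k\log_2(2N)\rceil$, and call a closed term *lean* if no path from its root has more than $\lambda$ side edges.

**Reduction to lean terms.** The *rank* of a constant is 0. The rank of a compound term is the largest rank of an argument, plus 1 if that rank is attained more than once. A term of rank $\rho$ has at least $2^\rho$ leaves.

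Assign ranks in $\{0,\dots,\lambda\}$ to the variables of $s$. At every node, move the first argument of largest rank to the last place, and record its old place as a subscript on the function symbol. Call the result $\hat s$. The rank strictly decreases along every side edge of $\hat s$. Undoing the moves commutes with substitution, so $s$ and $s'$ are unifiable if $\hat s$ and $\hat s'$ are.

Conversely, suppose that $s$ and $s'$ are unifiable. Robinson's [1965] algorithm eliminates at most $2k$ variables, and each elimination at most squares the total length. So the two terms have a common closed instance $u$ of length at most $(2N)^{4^k}$, and hence of rank at most $\lambda$. If every variable is assigned the rank of its image, then $\hat u$ is a lean common instance of $\hat s$ and $\hat s'$.

We therefore replace each term by its at most $(\lambda+1)^k$ rearrangements, and finally give it all of their keys. It now suffices to ensure that terms with a common key are unifiable, and that terms with a lean common instance have a common key.

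**Items.** An *item* is a tuple $a=(s;\alpha_1,\dots,\alpha_r)$, where the *anchors* $\alpha_i$ are distinct subterms of $s$. A variable of $s$ is *loose* if it is not itself an anchor. Substitutions apply to all components of an item. A result whose anchors are not distinct is discarded.

A *target* is an item $U=(u;u_1,\dots,u_r)$ with $u$ closed and lean. The item $a$ *fits* $U$ via $\theta$ if $a\theta=U$. We call $w\theta$ the *image* of a term $w$. The fit is *exact* if distinct subterms of $s$ have distinct images.

To form a *merge* of $a$, choose some loose variables, possibly none, and a subterm $w_x$ of $s$ for each chosen variable $x$. The relation "$y$ occurs in $w_x$" must be acyclic on the chosen variables. Then replace each chosen $x$ by $w_x$, repeatedly, until no chosen variable remains. This only redirects edges, so it does not increase the DAG size.

LEMMA B.1. *Suppose that $a$ fits $U$ via $\theta$, and that no anchor that is a variable has the same image as another subterm of $s$. Then some merge of $a$ fits $U$ exactly.*

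PROOF. For each image, select a representative subterm, taking a non-variable if possible. For each variable $x$ that is not a representative, let $w_x$ be the representative of its image. Such an $x$ is loose, by hypothesis. The choice is acyclic, because $w_x$ is either an unchosen variable or contains only variables with smaller images.

The merge preserves images. Each resulting subterm is either a surviving variable or comes from a non-variable subterm of $s$. Hence a surviving variable shares its image with no other subterm. Two non-variable subterms with the same image have the same head symbol, and their corresponding arguments have the same images. They are therefore equal, by induction on the length of the image. □

**Codes.** The *code* $\kappa(a)$ is produced by traversing $s$ depth-first, from left to right. At a position holding the subterm $w$, use the first applicable rule:

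1. If $w=\alpha_i$, write $z_i$ and do not descend.
2. If $w$ is a variable, stop. The item is *blocked* at this position.
3. If $w$ was reached earlier, first at the $j$th letter, write $\uparrow\! j$ and do not descend.
4. Write the head symbol of $w$ and descend.

An item that is not blocked is *complete*. The code has length at most $\|s\|$.

A prefix $h$ of a code *lists* one position for each of its letters. A listed position is *finished* if $h$ contains the entire traversal of its subterm. It is *pending* if it carries a function symbol of positive arity and its last argument is not listed. Given anchors $\alpha_1,\dots,\alpha_r$, a finished position *decodes* to a term: read $z_i$ as $\alpha_i$, and read $\uparrow\! j$ as the decoding of the $j$th listed position.

LEMMA B.2. *Suppose that $a$ fits $U$ exactly, and let $h$ be a prefix of $\kappa(U)$.*

(a) *If $a$ is complete, then $\kappa(a)=\kappa(U)$. If $a$ is blocked at $p$, then $\kappa(a)$ is the part of $\kappa(U)$ before $p$, and $p$ carries a function symbol in $\kappa(U)$.*

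(b) *If $p$ is finished in $h$, then its decoding with the anchors of $a$ has image $u|_p$.*

(c) *At most $\lambda+1$ positions are pending in $h$.*

PROOF. By exactness, the tests in rules 1 and 3 have the same outcomes for $a$ and $U$. The variable at a blocked position is not an anchor and has not been reached earlier, so the traversal of $U$ uses rule 4 there. This proves (a). Part (b) follows by induction on the order in which positions are finished.

For (c), if any position is pending, let $e$ be the next position of the traversal after $h$. Every pending position is an ancestor of $e$. Unless it is the parent of $e$, its path to $e$ begins with a side edge. The bound follows because $u$ is lean. □

**The algorithm.** Start with all merges of the items $(s;\,)$, for $s$ in $A$ or $B$. Every item remembers the input term from which it descends. Perform $2k$ rounds, as follows.

For each $r$, build the trie of the codes of all current items with $r$ anchors. Decompose it recursively, removing a centroid from each piece. The *hubs* of a trie node are the centroids of the pieces that contain it. Each node has logarithmically many hubs. Any two nodes have a common hub on the path between them, namely the first node of that path to be removed. We identify trie nodes with strings.

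An item $a$ has itself as a successor. It also has the following successors for each hub $h$ of $\kappa(a)$.

*Extension.* Suppose that $a$ is blocked at a position $p$ holding $x$, and that $\kappa(a)$ is a prefix of $h$.

(E1) If $p$ is finished in $h$, substitute its decoding for $x$.

Otherwise, follow last arguments from $p$ for as long as they are listed in $h$, arriving at $p'$. Either $p'$ is pending in $h$, or $h=\kappa(a)$ and $p'=p$. The arguments that branch off this path above $p'$ are finished. So $h$ decodes to a context $C[\cdot]$ with its root at $p$ and its hole at $p'$. Form these successors:

(E2) for each subterm $w$ of $s$, substitute $C[w]$ for $x$;

(E3) substitute $C[x']$ for $x$, where $x'$ is a fresh variable, and append $x'$ to the anchors.

A substitution whose right side contains $x$ is skipped.

*Anchoring.* Suppose that $h$ is a prefix of $\kappa(a)$ and has at most $\lambda+1$ pending positions. For each position $p'$ that is either pending in $h$ or the next position reached after $h$, form a successor by appending $s|_{p'}$ to the anchors.

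The items of the next round are all merges of all successors. Observe that the term of an item is always an instance of its input term, and that an item has at most $2k$ anchors.

Call two items, one from each list, a *good pair* if they fit the same target exactly and, for every $i$, at least one of their $i$th anchors is a variable.

LEMMA B.3. *If a good pair does not consist of two complete items, then in the next round it has a good pair of descendants with fewer loose variables in total.*

PROOF. Let $a$ and $b$ be the items, and let $U$ be their target. By Lemma B.2(a) and symmetry, we may assume that $a=(s;\alpha_1,\dots,\alpha_r)$ is blocked at a position $p$ holding $x$, and that $\kappa(a)$ is a prefix of $\kappa(b)$. Let $h$ be a common hub on the path between the two codes. Then $h$ is a prefix of $\kappa(U)$. There are three cases.

*Case 1: $p$ is finished in $h$.* Apply (E1), and keep $b$ and $U$. By Lemma B.2, the decoding is a non-variable term with the same image as $x$. In particular, it does not contain $x$.

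*Case 2: $p$ is not finished, and $u|_{p'}$ is the image of a subterm $w\neq x$ of $s$.* Apply (E2) with this $w$, and keep $b$ and $U$. Exactness gives $p'\ne p$. Thus $C[w]$ is a non-variable term with the same image as $x$, and does not contain $x$.

*Case 3: neither case holds.* Apply (E3), and give $x'$ the image $u|_{p'}$. The context does not contain $x$, since the arguments branching off its path have images smaller than that of $x$. By the case assumption, $u|_{p'}$ is not among the $u_i$. Append it to the anchors of $U$. By Lemma B.2(c), the anchoring step for $b$ and $h$ includes the position $p'$. The resulting successor of $b$ fits the new target exactly.

In each case, the successor of $a$ fits the target and has one fewer loose variable. Anchors that were variables remain so, and a newly appended pair of anchors includes the variable $x'$. It remains to check the hypothesis of Lemma B.1 for this successor. Each of its subterms is of one of three kinds:

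(i) an old subterm other than $x$, with the substitution applied;

(ii) the variable $x'$;

(iii) a term built from $h$, whose image is $u|_e$ for a position $e$ that carries a function symbol in $h$. In Case 3, $e$ precedes $p'$.

A subterm of kind (i) has the image $u_i$ of an old anchor only if it is that anchor, by exactness. A subterm of kind (iii) never has such an image, by rule 1.

Now consider the image $u|_{p'}$ of $x'$ in Case 3. It is not the image of a subterm of kind (i), by the case assumption. If $p'=p$, there are no subterms of kind (iii). Otherwise $p'$ carries a function symbol in $\kappa(U)$, so by rule 3, $u|_{p'}$ differs from the subterms at all earlier listed positions.

Lemma B.1 now gives a merge that fits exactly. It changes only loose variables, so the new pair is good. □

**Keys.** After the last round, each complete item produces signatures $(\kappa,r,I,\prec)$. Here $\kappa$ is its code, $r$ is its number of anchors, $I\subseteq\{1,\dots,r\}$, and $\prec$ is a linear order on $\{1,\dots,r\}$. It produces all those for which

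—$j\prec i$ whenever the $j$th anchor is a proper subterm of the $i$th; and

—the $i$th anchor is a variable for every $i\in I$ if the item comes from $A$, and for every $i\notin I$ if it comes from $B$.

Sort the signatures and number the distinct ones. The keys of an input term are the numbers of the signatures of its descendants.

Suppose that two input terms have a lean common instance. Lemma B.1 gives an initial good pair, with at most $2k$ loose variables. An item without loose variables is complete, and every item persists to the next round. By Lemma B.3, we end with a good pair of complete items. Both have the code $\kappa(U)$. They share a signature: order the indices by the length of $u_i$, and let $I$ be the set of indices at which the item from $A$ has a variable.

Conversely, suppose that $(s;\bar\alpha)$ from $A$ and $(s';\bar\beta)$ from $B$ share a signature. Their common code describes a term $\pi(z_1,\dots,z_r)$ with $s=\pi(\bar\alpha)$ and $s'=\pi(\bar\beta)$. Consider the bindings

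$$\alpha_i:=\beta_i\quad(i\in I),\qquad \beta_i:=\alpha_i\quad(i\notin I).$$

Their left sides are distinct variables. If the left side of binding $j$ occurs in the right side of binding $i$, then the two come from the same item and $j\neq i$. The occurrence is proper, since anchors are distinct, so $j\prec i$. The bindings are therefore acyclic and have a solution, which unifies $s$ and $s'$. Hence the input terms are unifiable.

**Running time.** An extension adds to an item a DAG of size linear in the length of a current code. Since there are only $2k$ rounds, all items have DAG size $O(L)$. Give an item with $j$ loose variables the *weight* $\|s\|L^j$.

—There are $O(L^i)$ candidate merges that eliminate $i$ variables, each of weight at most $\|s\|L^{j-i}$.

—For one hub, there are $O(\|s\|)$ extensions, each of weight $O(L\cdot L^{j-1})$.

—For one hub, there are at most $\lambda+2$ anchorings, each of weight at most $\|s\|L^j$.

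So merging multiplies the total weight by a constant, and a round multiplies it by $O(\lambda\log(2WN))$. Every candidate, including one that is discarded, can be built in time proportional to its stated weight bound, up to a logarithmic factor. For this we identify equal subterms bottom-up with a search tree, and compare trie nodes using depth-first numbers. The tries, hubs, and signatures take time nearly linear in the total weight. This completes the proof of Theorem 4.3. □

### B.2 From Queries to Unification

Let $S$ be a finite set of closed terms that includes the terms of $E_0$ and is closed under subterms. Congruence closure computes the least equivalence relation on $S$ that contains $E_=$ and relates $f(\bar s)$ to $f(\bar s')$ whenever it relates their corresponding arguments. On an input of size $n$, it takes time $O(n\log^2n)$ [Downey et al. 1980].

Introduce a new constant, called a *name*, for each class. For every $f(s_1,\dots,s_r)\in S$, make a *table entry* $f(a_1,\dots,a_r)\to a$, where $a_i$ names the class of $s_i$ and $a$ names the class of the whole term. Let $s{\downarrow}$ be the result of applying the table bottom-up to $s$.

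Let $\mathcal A$ be the algebra of closed terms to which no entry applies, with $f^{\mathcal A}(\bar u)=f(\bar u){\downarrow}$. By construction,

$$\text{either } f^{\mathcal A}(\bar u)\text{ and all the }u_i\text{ are names, or } f^{\mathcal A}(\bar u)\text{ is the term }f(\bar u).\tag{$*$}$$

The algebra $\mathcal A$ satisfies $E_=$, and each of its elements is the value of a closed term of the original vocabulary. It maps homomorphically into every model of $E_=$: send each name to the common value of the terms in its class. Hence $E_=$ implies a closed equation iff that equation holds in $\mathcal A$.

It follows that $f$ is injective iff no two entries for $f$ have the same right side. If $S$ is just the set of terms of $E_0$, then two such entries violate equality safety. This justifies the claim made in Section 2.

From now on, valuations take values in $\mathcal A$. The *value* of a predicate literal is obtained by evaluating its arguments, and we regard it as a propositional literal. The *facts* are the values of $\neg\mathbf{Permitted}(t,t')$ and of the predicate literals in $E_0$. A valuation *refutes* a predicate literal if the complement of its value is a fact. It refutes a disequation if the two sides have the same value, and it refutes a set of literals if it refutes each member.

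Given a marking, let $R$ be the following, possibly infinite, set of propositional clauses:

—the facts, as unit clauses;

—the empty clause, if a disequation of $E_0$ is false in $\mathcal A$;

—for each clause $c$ of $F$ and each valuation that refutes its unmarked literals, the disjunction of the values of its marked literals.

LEMMA B.4. *If $q$ satisfies (L1), then $q$ is valid iff $R$ is unsatisfiable.*

PROOF. Given a model of $\neg q$, pull its predicates back along the homomorphism from $\mathcal A$. The facts are then true, and the disequations of $E_0$ hold in $\mathcal A$. A literal refuted by a valuation is false in the model under the image of that valuation. So the resulting truth assignment satisfies $R$.

Conversely, take an assignment that satisfies $R$. Call a propositional literal *pure* if it is the value of an unmarked predicate literal under a valuation that does not refute it. Its complement is not a fact. Since unmarked literals are not bipolar, its complement is not a value of any literal of $F$ either. We may thus make all pure literals true while still satisfying $R$.

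This assignment expands $\mathcal A$ to a model of $\neg q$. Indeed, under any valuation, a clause of $F$ either has an unrefuted unmarked literal, which is true, or contributes a member of $R$. □

We next describe finitely the values that occur in $R$. Let $\Gamma$ be a set of disequations and predicate literals, and let $\Lambda$ be a list of predicate literals. Suppose that together they have at most $k$ variables and length $n$. Suppose also that every fact that can refute a member of $\Gamma$ has only names as arguments.

For each partial assignment $\mu$ of names to these variables, apply $\mu$ and then $\downarrow$. Discard $\mu$ unless every predicate literal of $\Gamma$ is now closed and refuted, and some substitution unifies the two sides of every disequation. Let $\delta$ be a most general such unifier, and put $\Lambda_\mu=((\Lambda\mu){\downarrow})\delta$. We call the members of $\Lambda_\mu$ *patterns*.

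The list $\Lambda_\mu$ has at most $k-|\mu|$ variables, and its written-out length is $n^{O(1)}$. It can be computed, as a DAG of size $O(n)$, in time $\tilde O(n)$ [Paterson and Wegman 1978].

LEMMA B.5.

(a) *Every value of $\Lambda_\mu$ is the value of $\Lambda$ under a valuation that refutes $\Gamma$.*

(b) *If $\nu$ refutes $\Gamma$, then the value of $\Lambda$ under $\nu$ is a syntactic instance of some $\Lambda_\mu$.*

PROOF. For (a), compose $\mu$ and $\delta$ with the given valuation. The operation $\downarrow$ preserves values.

For (b), let $\mu$ be the restriction of $\nu$ to the variables whose values are names. By $(*)$, a term containing any other variable does not evaluate to a name, so no table entry applies above that variable. Thus the value of each term $s$ is obtained from $(s\mu){\downarrow}$ by syntactic substitution of the remaining values of $\nu$. In particular, the predicate literals of $\Gamma$ are closed after applying $\mu$. Also, this substitution unifies the sides of all the disequations, so it factors through $\delta$. □

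Taking $\Lambda$ empty gives a test for whether $\Gamma$ can be refuted.

A *task* is a pair $(\ell,\Gamma)$ as above, with $\Lambda$ the single literal $\ell$. Two tasks *clash* if their literals take complementary values under valuations that refute their respective sets $\Gamma$. By Lemma B.5, this happens iff they have patterns of opposite signs whose atoms unify, after renaming variables apart. Sorts can be ignored in this test, since unifying well-sorted atoms produces only well-sorted bindings.

Finally, we deal with constrained variables. Suppose that $f$ is injective and that we know the value of $f(\bar s)$. Then the table and $(*)$ determine the values of the $s_i$, or show that none are possible. Start from the values of $t$ and $t'$, and walk down a **Permitted** literal in this way. The literal then *proposes* one value for each variable that occurs rigidly in it. If the walk fails, propose the value of an arbitrary constant of the right sort. Any valuation that refutes the literal agrees with its proposals.

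### B.3 The Algorithms

PROOF OF THEOREM 4.1(a). Let $S$ consist of the terms of $E_0$ and the subterms of $t$ and $t'$. There are at most $m+g$ names, and all arguments of facts are names.

Apply Lemma B.4 with exactly the bipolar literals marked. By (L2), every member of $R$ has at most one literal. Hence $q$ is valid iff one of the following holds:

(i) a disequation of $E_0$ is false in $\mathcal A$, or two facts are complementary;

(ii) some valuation refutes a whole clause of $F$;

(iii) two literals of $F$ take complementary values under valuations that refute all other literals of their respective clauses.

Condition (i) is checked by sorting.

For a clause $c$, let $\rho_c$ replace each variable that has a proposal from a literal of $c$ by the first such proposal. For a literal $\ell$ of $c$, define $\rho_\ell$ in the same way, ignoring proposals from $\ell$. By storing the first two proposals for each variable, we can compute all the literals $\ell\rho_\ell$ in total time $\tilde O(|c|)$.

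A valuation that refutes $c$ agrees with $\rho_c$. Moreover, $\rho_c$ replaces every constrained variable. So the literals of $c\rho_c$ fall into groups with disjoint sets of variables, each set of size at most $k$. We check (ii) by testing the groups separately with Lemma B.5, in total time $\tilde O(M^k|F|)$.

For (iii), we first locate the relevant bipolar literals. Form the task $(\ell\rho_\ell,\emptyset)$ for every predicate literal $\ell$ such that $\ell\rho_\ell$ has at most $k$ variables. Call $\ell$ *active* if its task clashes with another. An active literal is bipolar, so each clause has at most one.

The two literals in (iii) are active. Indeed, each such $\ell$ is bipolar, so $\rho_\ell$ replaces all constrained variables of its clause and leaves at most $k$ variables in $\ell$. Furthermore, the valuation in (iii) agrees with $\rho_\ell$.

For each clause $c$ with an active literal $\ell$, split $c\rho_\ell$ into groups as before. If every group other than that of $\ell\rho_\ell$ can be refuted, form the task $(\ell\rho_\ell,\Gamma)$, where $\Gamma$ is the rest of its group. Condition (iii) holds iff two of these tasks clash.

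We have thus twice to determine which members of a collection of tasks clash with another member. In each collection, the tasks have length $O(L)$ and total length $O(|F|)$. Apply Theorem 4.3 to the atoms of their patterns, putting the positive ones in $A$ and the negative ones in $B$. A task of length $n$ contributes at most

$$O\Big(n\sum_{j=0}^k\binom kj(m+g)^{k-j}L^j\Big)=O(nM^k)$$

to $W$. So the keys are computed in time $\tilde O(M^k|F|)$. Sorting them shows which tasks clash. □

For part (b), we compare the tasks two at a time.

LEMMA B.6. *If there are at most $m$ names, then we can decide in time $\tilde O(m^kn)$ whether two tasks of total length $n$ clash.*

PROOF. We may assume that their literals have the same predicate and opposite signs, and that their variables are disjoint. Regard the subterm occurrences of the tasks as nodes, identifying occurrences of the same variable. Try each set $Y$ of variables that is disjoint from the predicate literals of the two sets $\Gamma$. There are at most $4^k$ choices. Call a node *open* if it contains a variable of $Y$.

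Let $\sim$ be the least equivalence relation on nodes that

—relates the two sides of each disequation, and corresponding arguments of the two literals; and

—relates corresponding arguments of two nodes with the same head symbol, whenever these lie in a common *open class*, that is, a class containing an open node.

Union-find computes $\sim$ in nearly linear time, as in ordinary unification. Reject $Y$ if an open class contains a variable outside $Y$ or two different head symbols. Also reject $Y$ if the argument relation has a cycle on the open classes.

For each task separately, enumerate the at most $m^k$ assignments of names to its variables outside $Y$. Keep those that refute its predicate literals in $\Gamma$ and give equal values to its nodes within each non-open class. Accept if some two kept assignments, one for each task, agree on all non-open classes that meet both tasks. We represent values by integers, using a shared dictionary, and make this comparison by sorting. The time bound follows.

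Suppose that the tasks clash, and let $Y$ be the set of variables whose values are not names. By $(*)$, open nodes do not evaluate to names. By $(*)$ again and induction on the generation of $\sim$, related nodes have equal values. So $Y$ passes the tests on variables and head symbols. It passes the cycle test because values get shorter on passing from an open class to an argument. The restrictions of the two valuations are then kept, and they agree as required.

Conversely, suppose that the procedure accepts. The non-open classes have well-defined values. Give values to the open classes from the bottom up. A class with head symbol $f$ receives $f^{\mathcal A}$ applied to the values of its argument classes. A class consisting only of variables receives any value of its sort. Give each variable in $Y$ the value of its class. By induction on terms, every node evaluates to the value of its class. So the tasks clash. □

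PROOF OF THEOREM 4.1(b). Follow the proof of (a), but let $S$ consist only of the terms of $E_0$. There are at most $m$ names, and proposals have length at most $g$.

A negative **Permitted** literal is never refuted, so any set $\Gamma$ containing one can be dismissed. In the other sets $\Gamma$, replace each $\mathbf{Permitted}(s,s')$ by the two disequations $s\ne t$ and $s'\ne t'$. This does not change which valuations refute $\Gamma$. The remaining predicate literals in $\Gamma$ can be refuted only by facts whose arguments are names, as Lemmas B.5 and B.6 require.

Testing the groups takes time $\tilde O(m^kg|F|)$. Each collection has at most $|F|$ tasks, of total length $O(g|F|)$. Applying Lemma B.6 to all pairs takes time $\tilde O(m^kg|F|^2)$. □

PROOF OF THEOREM 4.4. Choose $S$ as in the proof of Theorem 4.1(a), and check condition (i) there. If it fails, discard the facts whose predicates do not occur in $F$. The remaining facts have size $O(L)$.

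In each clause, substitute the first proposals made by its unmarked literals. This leaves at most $k$ variables and does not change the clause's contribution to $R$. Apply Lemma B.5, with $\Gamma$ the unmarked literals and $\Lambda$ the marked ones.

If $\Lambda$ has several members, then by condition (2), every retained $\mu$ assigns all variables that a marked literal shares with another literal. Thus $\delta$ does not affect $\Lambda$, and the patterns in $\Lambda_\mu$ have disjoint sets of variables. Add each fact as a list consisting of one pattern. Say that two patterns *conflict* if they have opposite signs and their atoms unify after renaming apart.

We claim that $R$ is satisfiable iff one pattern can be chosen from each list so that no two chosen patterns conflict. Given such a choice, make true every propositional literal that is a syntactic instance of a chosen pattern. This is consistent, and it satisfies $R$ by Lemma B.5(b).

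Conversely, take an assignment that satisfies $R$. If every pattern of some list had a false value, we could combine the valuations, since their variables are disjoint. By Lemma B.5(a), this would give a false member of $R$. So each list has a pattern all of whose values are true. No two such patterns conflict, which proves the claim.

Compute keys for the patterns by Theorem 4.3. As before, $W=O(|q|+M^k|F|)$. Introduce a propositional variable $X_p$ for each occurrence $p$ of a pattern, and a variable $Y_j$ for each key $j$. Translate each list into a clause, using $X_p$ for a positive pattern and $\neg X_p$ for a negative one. For each key $j$ of a pattern $p$, add

$$X_p\Rightarrow Y_j\quad\text{if $p$ is positive},\qquad Y_j\Rightarrow X_p\quad\text{if $p$ is negative}.$$

A satisfying assignment gives a choice without conflicts: choose patterns whose translations are true. Conversely, given such a choice, make exactly the translations of the chosen patterns true, and make $Y_j$ true iff $j$ is a key of a chosen positive pattern. This satisfies the formula.

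The formula has size $\tilde O(|q|+M^k|F|)$. By condition (3), it is either a 2-CNF formula or a Horn formula, so its satisfiability can be decided in linear time [Aspvall et al. 1979; Dowling and Gallier 1984]. The theorem follows from Lemma B.4. □

## REFERENCES

Abboud, A., Hansen, T. D., Vassilevska Williams, V., and Williams, R. 2016. Simulating branching programs with edit distance and friends. In *Proc. STOC*.

Aspvall, B., Plass, M. F., and Tarjan, R. E. 1979. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Inf. Process. Lett. 8*.

Barbosa, H., Fontaine, P., and Reynolds, A. 2017. Congruence closure with free variables. In *Proc. TACAS*.

Chukhin, N. 2026. Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231.

Cole, R., Gottlieb, L.-A., and Lewenstein, M. 2004. Dictionary matching and indexing with errors and don't cares. In *Proc. STOC*.

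Davis, M. and Putnam, H. 1960. A computing procedure for quantification theory. *J. ACM 7*.

Dowling, W. F. and Gallier, J. H. 1984. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. *J. Logic Program. 1*.

Downey, P. J., Sethi, R., and Tarjan, R. E. 1980. Variations on the common subexpression problem. *J. ACM 27*.

Flajolet, P., Raoult, J.-C., and Vuillemin, J. 1979. The number of registers required for evaluating arithmetic expressions. *Theor. Comput. Sci. 9*.

Graf, P. 1994. Substitution tree indexing. Tech. Rep. MPI-I-94-251, Max-Planck-Institut für Informatik.

Halpern, J. Y. and Weissman, V. 2006. Using first-order logic to reason about policies. arXiv:cs/0601034. Journal version in *ACM Trans. Inf. Syst. Secur. 11* (2008).

Kozen, D. 1981. Positive first-order logic is NP-complete. *IBM J. Res. Dev. 25*.

McCune, W. 1992. Experiments with discrimination-tree indexing and path indexing for term retrieval. *J. Autom. Reason. 9*.

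Minsky, M. 1967. *Computation: Finite and Infinite Machines*. Prentice-Hall.

Nakamura, Y. and Uezato, Y. 2026. A fine-grained dichotomy for bounded-variable query evaluation. arXiv:2610.04573.

Paterson, M. S. and Wegman, M. N. 1978. Linear unification. *J. Comput. Syst. Sci. 16*.

Peleg, D. 2000. Proximity-preserving labeling schemes. *J. Graph Theory 33*.

Post, E. L. 1947. Recursive unsolvability of a problem of Thue. *J. Symb. Logic 12*.

Riazanov, A. and Voronkov, A. 2001. Splitting without backtracking. In *Proc. IJCAI*.

Robinson, J. A. 1965. A machine-oriented logic based on the resolution principle. *J. ACM 12*.

Tschantz, M. C. and Krishnamurthi, S. 2006. Towards reasonability properties for access-control policy languages. In *Proc. SACMAT*.

Williams, R. 2005. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theor. Comput. Sci. 348*.
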